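\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\CH}{\mathbb{C}\mathcal{H}}
\newcommand{\ghyp}{g^{\CH}}
\newcommand{\Xbar}{\overline X}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}

\title{A short proof of the wormhole theorem for ACH Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biquard and Rollin proved that a manifold with an unobstructed asymptotically complex hyperbolic Einstein metric still carries such a metric after $1$-handles are attached to its boundary. We give a simpler proof. Their blow-up analysis is replaced by an explicit approximate inverse of the linearized operator, made from the Green operator of the original manifold and two cut-off functions.
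\end{abstract}

\maketitle

\section{Introduction}

This paper contains a new proof of the gluing theorem of Biquard and Rollin \cite{BR} for \emph{asymptotically complex hyperbolic} (ACH) Einstein metrics. That theorem is the complex counterpart of one by Mazzeo and Pacard \cite{MP}. In both works, the main step is a bound on the inverse of the linearized Einstein operator which stays uniform as the handle shrinks, and it is proved by contradiction. We obtain the bound directly, from a one-line formula for an approximate inverse.

\subsection{Statement of results}

We use the definitions of \cite{BR}. Let $\Xbar$ be a compact manifold of dimension $m=2n$, with interior $X$ and boundary $Y$. It need not be connected or orientable. As is customary, $n\geq2$; for $n=1$ the subject reduces to the classical one of hyperbolic surfaces with funnels.

Suppose that $Y$ has a contact form $\eta$, and an almost complex structure $J$ on $\xi=\ker\eta$ for which $\gamma=d\eta(\cdot,J\cdot)$ is symmetric and positive definite. The pair $(\eta,J)$ may be defined only up to sign, and $J$ need not be integrable. Extend $\gamma$ by zero in the Reeb direction. Choose a collar $[0,T)\times Y$, extend its first coordinate to a function $u$ which is positive on $X$, and put $w=\sqrt u$. A metric $g$ on $X$ is \emph{ACH with conformal infinity $J$} if, for some such choices, we have near $Y$
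\begin{equation}\label{eq:ach}
g=\frac{du^2+\eta^2}{u^2}+\frac{\gamma}{u}+\kappa,\qquad \kappa=O(w).
\end{equation}
Throughout the paper, \emph{$T=O(\varphi)$ means that $|\nabla^lT|\leq C_l\,\varphi$ for every $l\geq0$}. In \eqref{eq:ach}, norms and derivatives refer to the model metric $g-\kappa$.

An ACH Einstein metric satisfies $\Ric^g=-\frac{n+1}2g$. It is \emph{unobstructed} if the operator $L_g=\frac12\nabla^*\nabla-\mathring R$ on symmetric $2$-tensors has no $L^2$ kernel. When $n$ is even, the form $\eta\wedge(d\eta)^{n-1}$ is insensitive to the sign of $\eta$ and defines the \emph{contact orientation} of $Y$.

\begin{theointro}[Biquard--Rollin]\label{theo:main}
Suppose that $X$ carries an unobstructed ACH Einstein metric. Let $\Xbar_k$ be obtained by attaching $k$ handles $B^1\times B^{m-1}$ to the boundary of $\Xbar$, compatibly with the contact orientation if $4$ divides $m$. Then the interior of $\Xbar_k$ carries an unobstructed ACH Einstein metric.
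\end{theointro}

A quantitative version, which includes local uniqueness, is Theorem~\ref{theo:glue}. Apart from local facts such as Darboux's theorem and the Schauder estimates, we quote one result: Biquard's Fredholm theorem for a single fixed ACH metric (Theorem~\ref{theo:fred}), on which \cite{BR} also rests. We do not revisit the other results of \cite{BR}, on K\"ahler--Einstein metrics, criteria for unobstructedness and the $\nu$-invariant.

\subsection{The method and earlier work}

A handle is made by identifying, through an inversion $I$, two annuli centered at points of $Y$. On the resulting neck each side has its own weight, $w$ or $w\circ I$, and we measure tensors against the larger of the two. To solve a linear equation, we cut the right-hand side in the middle of the neck, regard it as a tensor on $X$, and solve on $X$. We then carry the solution back, and cut it off only after it has crossed the whole neck. There its own weight is much smaller than the weight of the other side, so the error is small.

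In \cite[\S4.3]{BR} the uniform bound comes instead from a sequence of putative counterexamples. These are rescaled in several ways, according to where they concentrate, and the limits are excluded by vanishing theorems in weighted Sobolev spaces on $X$ and on $\CH^n$. This scheme comes from \cite{MP}. It is also the one used in the real hyperbolic setting by Isenberg, Lee and Stavrov Allen \cite{ILS}, and recently by Li \cite{Li}. Our proof has no limiting argument and no cases, and it needs no analysis on $\CH^n$ beyond what is already inside the Fredholm theorem. There are two smaller savings. A fixed point argument with two weights gives the decay $O(w)$ at once, whereas \cite{BR} recovers it afterwards from a separate regularity statement. Also, one inversion produces all the handles, so no antiholomorphic variant is needed.

Several ideas are borrowed. Making the metric exactly complex hyperbolic in a Darboux chart and then applying Klein's construction is the pregluing of \cite[\S3]{BR}; we only interpolate differently. Weights adapted to the neck occur in both \cite{MP} and \cite{BR}. The gauge and the approximate Einstein property of the model metrics are from \cite{Biq}. Assembling a right inverse with cut-off functions is a standard device, see \cite[\S7.2]{DK}, and the reason it works here is akin to the convergence of Poincar\'e series for Schottky groups with small circles. What we add is the observation that the inversion makes this device succeed with the Green operator of $X$ alone.

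Section~\ref{sec:model} collects the formulas we need on $\CH^n$. The approximate solutions are built in Section~\ref{sec:preglue} and corrected in Section~\ref{sec:glue}.

\section{The complex hyperbolic model}\label{sec:model}

\subsection{The Siegel domain}

We realize $\CH^n$ as the set of $(W,z)\in\CC^{n-1}\times\CC$ where
\[
u=\Re z-\tfrac14|W|^2>0;
\]
see \cite{Gol} for background. Put $v=-\Im z$ and $\eta_0=dv+\frac12\Im(\overline W\cdot dW)$. Then $(u,v,W)$ are coordinates on the closed domain, and $2\partial u=du-i\eta_0$. The metric
\[
\ghyp=\frac{du^2+\eta_0^2}{u^2}+\frac{|dW|^2}{u}
\]
is K\"ahler, with potential a constant multiple of $\log u$, and its Ricci tensor is $-\frac{n+1}2\ghyp$. We set $w=\sqrt u$ and $\rho=|z|^{1/2}$. Note that $w\leq\rho$, $|W|\leq2\rho$ and $|v|\leq\rho^2$.

\subsection{Dilations and inversions}

The dilations $(W,z)\mapsto(tW,t^2z)$, $t>0$, are isometries which multiply $w$ and $\rho$ by $t$. For $r>0$, the inversion
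\[
I_r(W,z)=(r^2W/z,\;r^4/z)
\]
is a holomorphic involution of the closed domain minus the origin, and
\begin{equation}\label{eq:inv}
\rho\circ I_r=r^2/\rho,\qquad u\circ I_r=(r/\rho)^4\,u.
\end{equation}
It changes $\log u$ by a pluriharmonic function, so it is an isometry. Applying $\partial$ to the second identity gives
\begin{equation}\label{eq:inveta}
I_r^*\eta_0=(r/\rho)^4\,\eta_0\quad\text{at points of }\{u=0\}.
\end{equation}
This holds on all tangent vectors, including those transverse to the boundary.

\subsection{Orders of magnitude}

Let $x_a$ be the real coordinates of $W$. The frame $(e_i)$ dual to the orthonormal coframe $du/u$, $\eta_0/u$, $dx_a/w$ has constant Lie brackets. Hence $T=O(\varphi)$ exactly when the components of $T$ in this frame, and each of their iterated derivatives along the $e_i$, are bounded by multiples of $\varphi$. The same is true for any metric whose matrix and inverse matrix in this frame are $O(1)$. All such metrics therefore give the symbol $O$ the same meaning.

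The $e_i$ are smooth up to the boundary in the coordinates $(w,v,W)$. It follows that, on compact subsets of the closed domain,
\begin{equation}\label{eq:smooth}
\text{smooth functions are }O(1),\quad\text{smooth $1$-forms are }O(w),
\end{equation}
while $u$, $du$ and $\eta_0$ are $O(w^2)$. In particular $d\log\rho=O(w/\rho)$ near $\{\rho=1\}$, and hence everywhere by dilation invariance.

Fix a smooth function $\theta:(0,\infty)\to[0,1]$ which vanishes on $(0,\frac12]$ and satisfies $\theta(t)+\theta(1/t)=1$. Put $\chi_r=\theta(\rho/r)$. This function vanishes for $\rho\leq r/2$ and equals $1$ for $\rho\geq2r$. With constants independent of $r$, it satisfies
\begin{equation}\label{eq:cut}
\chi_r=O(1),\qquad d\chi_r=O(w/\rho),\qquad \chi_r+\chi_r\circ I_r=1.
\end{equation}

\subsection{Varying the complex structure}

Let $J_0$ be the standard complex structure of $\CC^{n-1}$, and let $\mathfrak p$ be the vector space of real symmetric endomorphisms anticommuting with $J_0$. The complex structures compatible with the symplectic form $d\eta_0$ are exactly the $J_0e^S$ with $S\in\mathfrak p$. For a $\mathfrak p$-valued function $S$, put
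\[
g[S]=\frac{du^2+\eta_0^2}{u^2}+\frac{\langle e^S\,dW,dW\rangle}{u}.
\]
For any metric $b$, write $E(b)=\Ric^b+\frac{n+1}2b$.

\begin{lemma}\label{lem:freeze}
Suppose that $S=O(1)$, $dS=O(w)$ and $\kappa=O(w)$ on a region where $w\leq1$ and $|\kappa|_{g[S]}\leq\frac12$. Then $E(g[S]+\kappa)=O(w)$, with constants depending only on those in the hypotheses.
\end{lemma}

\begin{proof}
Let $M$ be the matrix of $g[S]+\kappa$ in the frame $(e_i)$. As the brackets are constant, the Koszul formula expresses the components of $E$ as $F(M,e_iM,e_ie_jM)$ for a universal smooth function $F$. The matrix of $g[S]$ is $M_S=\operatorname{diag}(1,1,e^S)$.

If $S$ is constant, then $e^{S/2}$ is symplectic. So $W\mapsto e^{S/2}W$, with $u$ and $v$ fixed, preserves $\eta_0$ and pulls $\ghyp$ back to $g[S]$. Hence $F(M_S,0,0)=0$ for every $S\in\mathfrak p$.

For variable $S$, the quantities $M-M_S$, $e_iM$ and $e_ie_jM$ are all $O(w)$. Taylor's formula writes $F(M,e_iM,e_ie_jM)-F(M_S,0,0)$ as a linear combination of them with coefficients $O(1)$.
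\end{proof}

\section{Pregluing}\label{sec:preglue}

From now on $g$ is an unobstructed ACH Einstein metric on $X$, and $\tau\in(0,\frac1{16})$ is a small parameter. Constants are independent of $\tau$ unless we say that $\tau$ is fixed. We attach the $k$ handles simultaneously.

\subsection{Standard form near the feet of the handles}

Choose distinct points $p_1,p_1',\dots,p_k,p_k'$ of $Y$, and a sign for $(\eta,J)$ near each of them. By Darboux's theorem, each point is the center of coordinates $(v,W)$ in which $\eta=\eta_0$. After a linear symplectic change of $W$, we have $J=J_0$ at the center. Together with $u$, these coordinates identify disjoint neighborhoods of the points in $\Xbar$ with a small half-ball $\{\rho<r_0\}$ of the closed Siegel domain. A set such as $\{\rho\geq r\}\subset\Xbar$ is understood to contain everything outside the half-balls, and $\chi_r$ is extended there by $1$.

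In each half-ball, $g=g[S]+\kappa$, where $\kappa=O(w)$ and $S$ is a smooth function of $(v,W)$ with $S(0)=0$. Thus $dS=O(w)$ by \eqref{eq:smooth}, and $S=O(\rho)$. Define
\[
\tilde g=g[\psi S]+\psi\kappa,\qquad \psi=\chi_{4\tau^2}.
\]
This metric equals $\ghyp$ for $\rho\leq2\tau^2$. It equals $g$ for $\rho\geq8\tau^2$, and we extend it by $g$ to all of $X$. By \eqref{eq:cut} we have $\psi S=O(\rho)$ and $d(\psi S)=\psi\,dS+S\,d\psi=O(w)$. Consequently
\begin{equation}\label{eq:close0}
g=\ghyp+O(\rho),\qquad \tilde g=\ghyp+O(\rho)
\end{equation}
in the half-balls, and Lemma~\ref{lem:freeze} gives
\begin{equation}\label{eq:err0}
E(\tilde g)=O(w),\qquad \supp E(\tilde g)\subset\{2\tau^2\leq\rho\leq8\tau^2\}.
\end{equation}
For fixed $\tau$, the function $\psi S$ is smooth up to the boundary, so it differs from its boundary value by $O(u)$. Hence $\tilde g$ is ACH for the original collar and contact form. Its conformal infinity $\tilde J$ equals $J_0e^{\psi S}|_{u=0}$ in the half-balls and $J$ elsewhere.

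\subsection{Attaching the handles}\label{sec:handles}

Let $\Omega=\{\rho>\tau^3\}\subset\Xbar$. By \eqref{eq:inv}, the inversion $I=I_{\tau^2}$ preserves the annulus $\{\tau^3<\rho<\tau\}$ and exchanges its ends. We regard $I$ as exchanging the annulus at $p_j$ with the annulus at $p_j'$, for each $j$, and form the quotient
\[
\pi:\Omega\longrightarrow\Xbar^\sharp=\Omega/I.
\]
The map $\pi$ is a local diffeomorphism, two-to-one on the annuli and one-to-one elsewhere. Let $X^\sharp$ be the interior of $\Xbar^\sharp$.

Equivalently, $\Xbar^\sharp$ is obtained from $\{\rho\geq\tau^2\}$ by identifying the $(m-1)$-disks $\{\rho=\tau^2\}$ in pairs. So it is $\Xbar$ with $k$ one-handles attached. By the disk theorem, such a manifold is determined up to diffeomorphism by the components of $Y$ containing the feet, and by the local orientations at the two feet which extend over each handle. As $I$ is holomorphic, these are the orientations $\eta\wedge(d\eta)^{n-1}$ for the chosen signs of $\eta$. If $n$ is even, they are the contact orientation. If $n$ is odd, either orientation can be obtained at each foot by choosing the sign. Thus \emph{every manifold $\Xbar_k$ of Theorem~\ref{theo:main} arises as $\Xbar^\sharp$}.

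Since $\tilde g=\ghyp$ for $\tau^2/2\leq\rho\leq2\tau^2$ and $I$ is an isometry of $\ghyp$, there is a smooth metric $g_\tau$ on $X^\sharp$ with $\pi^*g_\tau=\tilde g$ on $\{\rho\geq\tau^2/2\}$. On the rest of $\Omega$ we have $\pi^*g_\tau=I^*\tilde g$. By \eqref{eq:close0}, each of $g$, $\tilde g$ and $I^*\tilde g$ is $\ghyp+O(\tau)$ on the annuli. Outside the annuli $\pi^*g_\tau=g$. Therefore
\begin{equation}\label{eq:close}
\pi^*g_\tau=g+O(\tau)\quad\text{on all of }\Omega.
\end{equation}

\subsection{The weight function}

For a tensor $T$ supported in $\{\rho\geq2\tau^3\}$, let $\pi_*T$ be the tensor on the quotient obtained by summing over the fibers of $\pi$. On the annuli it is represented by $T+I^*T$. Put $\chi=\chi_{\tau^2}$, so that $\pi_*\chi=1$ by \eqref{eq:cut}, and set
\[
u_\tau=\pi_*(\chi u),\qquad w_\tau=\sqrt{u_\tau}.
\]
By \eqref{eq:inv}, on $\Omega$ we have
\[
\pi^*u_\tau=\bigl(\chi+(1-\chi)\,\tau^8/\rho^4\bigr)\,u.
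\]
So $u_\tau$ is a defining function of the boundary, $w_\tau\leq C$, and $d\log w_\tau=O(1)$. The ratio $\pi^*w_\tau/w$ equals $1$ for $\rho\geq2\tau^2$, equals $\tau^4/\rho^2$ for $\rho\leq\tau^2/2$, and lies in $[\frac14,4]$ in between. This yields the three inequalities that drive the proof:
\begin{equation}\label{eq:weights}
\begin{aligned}
\pi^*w_\tau&\leq4w&&\text{on }\supp\chi,\\
w&\leq4\,\pi^*w_\tau&&\text{on }\Omega,\\
w&\leq64\,\tau^2\,\pi^*w_\tau&&\text{on }\Omega\cap\{\rho\leq8\tau^3\}.
\end{aligned}
\end{equation}

\subsection{The conformal infinity}

Because $I$ is holomorphic and $\tilde J=J_0$ for $\rho\leq2\tau^2$, the restriction of $\tilde J$ to $\{\rho\geq\tau^2\}$ descends, up to sign, to a structure $J_\tau$ on $\partial\Xbar^\sharp$. The inversion does not respect the collars, so the next lemma needs a short argument. It is an instance of the invariance behind the $\Theta$-structures of \cite{EMM}.

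\begin{lemma}\label{lem:ach}
For fixed $\tau$, the metric $g_\tau$ is ACH, with defining function $u_\tau$ and conformal infinity $J_\tau$.
\end{lemma}

\begin{proof}
We compute near $Y\cap\{\rho\geq\tau^2\}$, where $g_\tau=\tilde g$, and omit $\pi^*$. Write $u_\tau=e^\phi u$. By \eqref{eq:inv} and \eqref{eq:inveta}, the form $\eta'=e^\phi\eta$ on $Y$ descends, up to sign, to a contact form on $\partial\Xbar^\sharp$. Near this boundary, the vector field $V=\pi_*(\chi\,\partial_u)$ points inward. Along $Y$ it satisfies $\eta(V)=0$, by \eqref{eq:inveta} and $\eta(\partial_u)=0$. The flow of $V/du_\tau(V)$ gives a collar of $\partial\Xbar^\sharp$ with first coordinate $u_\tau$. Nothing has changed where $\rho>2\tau^2$, so we may work in the half-balls.

Extend $\eta'$ and $\gamma'=d\eta'(\cdot,\tilde J\cdot)$ using the new collar, and extend $\eta$ and $\tilde\gamma=d\eta(\cdot,\tilde J\cdot)$ using the old one. Along $Y$, the form $\eta'-e^\phi\eta$ vanishes on $TY$ and on $V$, so it is $u$ times a smooth $1$-form. Along $Y$, the tensor $\gamma'-e^\phi\tilde\gamma$ vanishes on $\xi\times\xi$, so it equals $du\cdot a_1+\eta\cdot a_2+u\,a_3$ for smooth $1$-forms $a_1,a_2$ and a smooth $2$-tensor $a_3$. By \eqref{eq:smooth}, both differences are $O(w^3)$, and $d\phi=O(w)$. Hence
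\[
\frac{du_\tau}{u_\tau}=\frac{du}u+O(w),\qquad
\frac{\eta'}{u_\tau}=\frac\eta u+O(w),\qquad
\frac{\gamma'}{u_\tau}=\frac{\tilde\gamma}u+O(w).
\]
So the model metrics of the two collars differ by $O(w)$. The lemma follows, since $\tilde g$ is ACH for the old collar.
\end{proof}

\section{Gluing}\label{sec:glue}

\subsection{The gauged Einstein equation}

For a metric $b$, let $B_bh=-\operatorname{div}_bh+\frac12d\tr_bh$ be the Bianchi operator, and let $D_b$ be the symmetrized covariant derivative on $1$-forms. Following \cite{Biq}, we consider
\[
\Phi_b(h)=E(b+h)+D_{b+h}B_bh.
\]
Its differential at $h=0$ is $L_b=\frac12\Delta_L+\frac{n+1}2$, where $\Delta_L$ is the Lichnerowicz Laplacian of $b$. When $E(b)=0$, this is the operator of the introduction. The Levi-Civita connections of $b+h$ and $b$ differ by a contraction of $(b+h)^{-1}$ with $\nabla h$, so
\begin{equation}\label{eq:expand}
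\begin{gathered}
\Phi_b(h)=E(b)+L_bh+N(h),\\
N(h)=A_1(h)\,\nabla^2h+A_2(h)(\nabla h,\nabla h).
\end{gathered}
\end{equation}
Here $A_1$ and $A_2$ are universal smooth functions of $h$, read in a $b$-orthonormal frame, and $A_1(0)=0$.

Fix $\alpha\in(0,1)$. On $X$, let $C^{l,\alpha}_\delta=w^\delta C^{l,\alpha}$, with the norm $\|T\|_{l,\delta}=\|w^{-\delta}T\|_{C^{l,\alpha}}$ defined by $g$. On $X^\sharp$ we use the same notation, with $g_\tau$ and $w_\tau$ in place of $g$ and $w$.

\begin{theo}[{Biquard \cite[Proposition I.3.5]{Biq}}]\label{theo:fred}
Let $b$ be an ACH Einstein metric on a manifold of dimension $2n$, and let $0<\delta<2n$. Then $L_b:C^{2,\alpha}_\delta\to C^{0,\alpha}_\delta$ is Fredholm of index zero, and its kernel is the $L^2$ kernel of $L_b$.
\end{theo}

See \cite[\S1.3]{Mat} for this formulation and for the range of weights. The theorem is proved by patching local inverses at infinity, and $L_b$ depends only on $b$, so the sign ambiguity of $(\eta,J)$ plays no role. It is used in the same generality in \cite{BR}.

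\subsection{Comparison of norms}

Recall that $d\log\rho$, $d\log w$ and $d\log w_\tau$ are $O(1)$. So there is a radius, independent of $\tau$, such that every $g$-ball of this radius centered in $\{\rho\geq2\tau^3\}$ lies in $\Omega$ and is embedded by $\pi$. On such a ball each weight varies by a bounded factor, and by \eqref{eq:close} the H\"older norms of $g$ and $\pi^*g_\tau$ are uniformly equivalent. Thus the metrics $g_\tau$ have uniformly bounded geometry, and to compare weighted norms it suffices to compare the weights. The three lines of \eqref{eq:weights} give, for $\delta>0$,
\begin{align}
\|\chi\,\pi^*f\|_{l,\delta}&\leq C\|f\|_{l,\delta}&&\text{for $f$ on }X^\sharp,\label{eq:up}\\
\|\pi_*T\|_{l,\delta}&\leq C\|T\|_{l,\delta}&&\text{if }\supp T\subset\{\rho\geq2\tau^3\},\label{eq:down}\\
\|\pi_*T\|_{l,\delta}&\leq C\tau^{2\delta}\|T\|_{l,\delta}&&\text{if }\supp T\subset\{2\tau^3\leq\rho\leq8\tau^3\}.\label{eq:gain}
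\end{align}
In \eqref{eq:up}, the tensor $\chi\,\pi^*f$ is extended by zero to $X$.

Finally, $E(g_\tau)=\pi_*E(\tilde g)$, and $w\leq8\tau^2$ on the support of $E(\tilde g)$. So \eqref{eq:err0} and \eqref{eq:down} imply
\begin{equation}\label{eq:err}
\|E(g_\tau)\|_{l,\delta}\leq C\tau^{2-2\delta}\qquad(0<\delta\leq1).
\end{equation}

\subsection{The right inverse}

\begin{prop}\label{prop:key}
Let $0<\delta<2n$. There are $c,C>0$ with the following property. If $\tau\leq c$ and $b$ is a metric on $X^\sharp$ with $\|b-g_\tau\|_{2,0}\leq c$, then $L_b:C^{2,\alpha}_\delta\to C^{0,\alpha}_\delta$ has a right inverse $Q_b$ of norm at most $C$. The right inverses for two different weights agree on their common domain.
\end{prop}

\begin{proof}
As $g$ is unobstructed, Theorem~\ref{theo:fred} provides a bounded inverse $G:C^{0,\alpha}_\delta(X)\to C^{2,\alpha}_\delta(X)$ of $L_g$. Let $\beta=\chi_{4\tau^3}$. This function vanishes for $\rho\leq2\tau^3$ and equals $1$ for $\rho\geq8\tau^3$, in particular on $\supp\chi$. For $f\in C^{0,\alpha}_\delta(X^\sharp)$, define
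\[
Pf=\pi_*(\beta s),\qquad\text{where}\quad s=G(\chi\,\pi^*f).
\]
By \eqref{eq:up} we have $\|s\|_{2,\delta}\leq C\|f\|_{0,\delta}$, and then $\|Pf\|_{2,\delta}\leq C\|f\|_{0,\delta}$ by \eqref{eq:down}.

Since $\pi$ is a local diffeomorphism, $L_b\,\pi_*=\pi_*L_{\pi^*b}$. Moreover $\pi_*(\beta L_gs)=\pi_*(\chi\,\pi^*f)=f$. Therefore
\[
L_bPf-f=\pi_*\bigl([L_g,\beta]\,s\bigr)+\pi_*\bigl((L_{\pi^*b}-L_g)(\beta s)\bigr).
\]
The commutator $[L_g,\beta]$ is a first order operator whose coefficients are $O(1)$ and supported in $\{2\tau^3\leq\rho\leq8\tau^3\}$. So \eqref{eq:gain} applies to the first term. By \eqref{eq:close}, the coefficients of $L_{\pi^*b}-L_g$ have $C^{0,\alpha}$ norm at most $C(\tau+\|b-g_\tau\|_{2,0})$, and we apply \eqref{eq:down} to the second term. This gives
\[
\|L_bPf-f\|_{0,\delta}\leq C\bigl(\tau^{2\delta}+\tau+\|b-g_\tau\|_{2,0}\bigr)\|f\|_{0,\delta}.
\]
For $c$ small, the right-hand side is at most $\frac12\|f\|_{0,\delta}$, and we take
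\[
Q_b=P\sum_{j\geq0}(1-L_bP)^j.
\]
The inverses $G$ for two weights agree on the smaller space, since $L_g$ is injective on the larger one. The same is then true of $P$ and $Q_b$.
\end{proof}

\subsection{The Einstein metrics}

In view of Section~\ref{sec:handles}, the following statement implies Theorem~\ref{theo:main}.

\begin{theo}\label{theo:glue}
Let $0<\delta<1$. There are $a,C>0$ such that, for all small $\tau$, the equation $\Phi_{g_\tau}(h)=0$ has exactly one solution with $\|h\|_{2,\delta}\leq a$. It satisfies $\|h\|_{2,\delta}\leq C\tau^{2-2\delta}$, and $g_\tau+h$ is an unobstructed ACH Einstein metric on $X^\sharp$ with conformal infinity $J_\tau$.
\end{theo}

\begin{proof}
\emph{Existence.} By \eqref{eq:expand}, for $\mu\in\{\delta,1\}$ and for $h,h'$ small in $C^{2,\alpha}$,
\begin{equation}\label{eq:quad}
\|N(h)-N(h')\|_{0,\mu}\leq C\bigl(\|h\|_{2,0}+\|h'\|_{2,0}\bigr)\|h-h'\|_{2,\mu}.
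\end{equation}
Put $\lambda=\tau^{2-2\delta}$, and give $C^{l,\alpha}_1(X^\sharp)$ the equivalent norm
\[
\|T\|_l'=\|T\|_{l,\delta}+\lambda\|T\|_{l,1}.
\]
Then $\|E(g_\tau)\|_0'\leq C\lambda$ by \eqref{eq:err}. By Proposition~\ref{prop:key} for the weights $\delta$ and $1$, the operator $Q=Q_{g_\tau}$ is uniformly bounded for the new norms. Also $\|h\|_{2,0}\leq C\|h\|_2'$, because $w_\tau\leq C$. It follows that the map
\[
h\longmapsto-Q\bigl(E(g_\tau)+N(h)\bigr)
\]
sends $0$ to a point of norm at most $C_1\lambda$, and by \eqref{eq:quad} it has Lipschitz constant at most $C\lambda$ on the ball $\|h\|_2'\leq2C_1\lambda$. For small $\tau$ it is a contraction of this ball. Its fixed point $h$ lies in $C^{2,\alpha}_1$, solves $\Phi_{g_\tau}(h)=0$, and satisfies $\|h\|_{2,\delta}\leq2C_1\lambda$. Put $b=g_\tau+h$.

\smallskip
\emph{The metric $b$ is ACH.} The equation reads
\[
\bigl(L_{g_\tau}+A_1(h)\nabla^2\bigr)h=-E(g_\tau)-A_2(h)(\nabla h,\nabla h).
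\]
The operator on the left is uniformly elliptic, since $h$ is small. If $h\in C^{l,\alpha}_1$ with $l\geq2$, then its coefficients are in $C^{l,\alpha}$ and the right-hand side is in $C^{l-1,\alpha}_1$. Interior Schauder estimates on balls of fixed radius then give $h\in C^{l+1,\alpha}_1$. By induction $h=O(w_\tau)$. So Lemma~\ref{lem:ach} shows that $b$ is ACH with conformal infinity $J_\tau$.

\smallskip
\emph{The metric $b$ is Einstein.} We repeat the argument of \cite[Lemme I.1.4]{Biq}. Let $\omega=B_{g_\tau}h$, so that $E(b)=-D_b\omega$. Then $|E(b)|\leq C\lambda$, and so $\Ric^b<0$. The contracted Bianchi identity $B_bE(b)=0$ gives
\[
0=2B_bD_b\omega=\nabla^*\nabla\omega-\Ric^b(\omega),
\]
where $\nabla$ now refers to $b$. The form $\omega$ tends to zero at infinity. If it were nonzero, then at a maximum of $|\omega|^2$ we would have
\[
0\leq\tfrac12\nabla^*\nabla|\omega|^2=\Ric^b(\omega,\omega)-|\nabla\omega|^2<0.
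\]
Hence $\omega=0$ and $E(b)=0$.

\smallskip
\emph{The metric $b$ is unobstructed.} Since $\|b-g_\tau\|_{2,0}\leq C\lambda$, Proposition~\ref{prop:key} shows that $L_b:C^{2,\alpha}_\delta\to C^{0,\alpha}_\delta$ is onto. The metrics $b$ and $g_\tau$ define the same spaces $C^{l,\alpha}_\delta$. So by Theorem~\ref{theo:fred} the operator $L_b$ is injective, and its $L^2$ kernel vanishes.

\smallskip
\emph{Uniqueness.} We now know that $Q_b$ is the inverse of $L_b$. Its norm is uniformly bounded, and $L_b-L_{g_\tau}$ has norm at most $C\lambda$. Hence, for small $\tau$,
\begin{equation}\label{eq:apriori}
\|T\|_{2,\delta}\leq C\|L_{g_\tau}T\|_{0,\delta}\quad\text{for all }T\in C^{2,\alpha}_\delta(X^\sharp).
\end{equation}
Let $h'$ be another solution with $\|h'\|_{2,\delta}\leq a$. Then $L_{g_\tau}(h-h')=N(h')-N(h)$, and \eqref{eq:quad} gives $\|h-h'\|_{2,\delta}\leq C(\lambda+a)\|h-h'\|_{2,\delta}$. For $a$ and $\tau$ small, this forces $h'=h$.
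\end{proof}

\begin{rmk}
Once $b$ is known to be unobstructed, the argument for \eqref{eq:apriori} applies to every weight in $(0,2n)$. The corresponding estimate in \cite[\S4.3]{BR} is proved for weights in $(0,n)$, and the range $[n,2n)$ is left open there. For the metrics and weight function used here, it holds in the whole range.
\end{rmk}

\end{document}
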